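\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\pr{\text{P}}
\def\ex{\text{E}}
\def\var{\text{Var}}
\def\eps{\varepsilon}
\def\SW{\mathrm{SW}}
\def\NW{\mathrm{NW}}
\def\SE{\mathrm{SE}}
\def\NE{\mathrm{NE}}


\begin{document}

\title[Encroaching lists]{On encroaching lists of a random permutation: Skiena's conjecture and limit laws for peeling of records}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The encroaching lists of a uniformly random permutation of $[n]$ are studied. They are the layers obtained by repeatedly deleting all left-to-right minima and maxima. In 1988 Skiena conjectured that their number is asymptotic to $\sqrt{2n}$. We prove the conjecture and determine the fluctuations. Centered at $\sqrt{2n}$ and divided by $(n/2)^{1/6}$, the number of lists converges, with all its moments, to the average of two independent Tracy--Widom variables. The difference of the same two variables locates the last list. The method also applies to the orthogonal convex layers of $n$ random points in a square, that is, to Pareto peeling for the $\ell^1$ norm. There we find the limit law of the number of layers, and the optimal exponent in the rate of convergence to the limit shape.
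\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background and Definitions}
Many ways of sorting data amount to peeling: the extreme items are removed, then the extreme items among those that remain, and so on. Removing the left-to-right minima of a permutation in this way produces the piles of patience sorting, whose number is the length of the longest increasing subsequence; see Aldous and Diaconis \cite{AD}. Removing the vertices of the convex hull of a point set produces its convex layers; see Dalal \cite{Dal}, and Calder and Smart \cite{CS}. Patience sorting is understood in great detail because it peels from one direction only. When several directions are used at once, the depth of an item satisfies a min-max recurrence, and it is no longer the length of a longest path. In this paper we find limit laws for two processes of the latter kind.

The first one is due to Skiena \cite{Sk}. Read a permutation from left to right while maintaining a sequence of sorted lists. Put each entry on the oldest list to which it can be attached, either at the front or at the back. If there is no such list, start a new one. The results are the {\em encroaching lists} of the permutation. For instance, $4\,6\,2\,5\,7\,1\,3$ has the two lists $(1,2,4,6,7)$ and $(3,5)$. Merging the lists gives the sorting algorithm Melsort, and their number is one of the standard measures of presortedness; see Estivill-Castro and Wood \cite{EW}.

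The two ends of the first list are always the smallest and the largest entry read so far. Hence the first list consists of the left-to-right minima and maxima, and the other lists are the encroaching lists of the remaining entries. So this is a peeling process.

Let $X$ be a set of $n$ independent uniform points in $[0,1]^2$. Read from left to right, the ranks of their ordinates form a uniformly random permutation of $[n]$. For $c\in\{\SW,\NW,\SE,\NE\}$, let $Q_c(p)$ be the open quadrant with apex $p$ pointing in the direction $c$. Call $p\in X$ a {\em $c$-record} if $Q_c(p)$ contains no point of $X$. Set
\[
C_2=\{\SW,\NW\},\qquad C_4=\{\SW,\NW,\SE,\NE\}.
\]
For $d\in\{2,4\}$, one round of {\em $d$-sided peeling} deletes all $c$-records of the current point set, for all $c\in C_d$ simultaneously. The {\em depth} $\ell(p)$ is the number of the round in which $p$ is deleted.

For $d=2$, the points of depth $k$ form the $k$-th encroaching list. For $d=4$, they form the $k$-th {\em orthogonal convex layer}. We write $M_n$ for the number of lists and $M_n'$ for the number of orthogonal convex layers.

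\subsection{Recent results}\label{recent}
Skiena \cite{Sk}, \cite{Skbook} conjectured that a random permutation has about $\sqrt{2n}$ encroaching lists; the statement is recorded as a conjecture in \cite{We} as well. The number of lists is at most the length $L_n$ of the longest increasing subsequence, which is asymptotic to $2\sqrt n$ by Logan and Shepp \cite{LS}, and Vershik and Kerov \cite{VK}. Baik, Deift and Johansson \cite[Theorems 1.1 and 1.2]{BDJ} proved that
\begin{equation}\label{BDJ}
\frac{L_n-2\sqrt n}{n^{1/6}}\longrightarrow\chi\quad\text{in distribution and with all moments.}
\end{equation}
Here $\chi$ has the GUE Tracy--Widom distribution \cite{TW}, with $\ex[\chi]\approx-1.7711$ and $\var(\chi)\approx0.8132$. Apart from textbook facts, \eqref{BDJ} is the only result that we use without proof.

Four-sided peeling is the $\ell^1$ case of the {\em Pareto hull peeling} of Bou-Rabee and Morfe \cite{BM}. They proved, for a wide class of norms, domains and Poisson intensities, that the depth divided by $\sqrt n$ converges to the solution of a Hamilton--Jacobi equation. This extended the one-sided result of Calder, Esedoglu and Hero \cite{CEH}. For the square, their limit has maximum $1$, which gives the leading term $\sqrt n$ for the number of layers. Their theorem could also be used to obtain the leading term in Skiena's conjecture, by a comparison with four-sided peeling of a rectangle twice as wide, although we have not seen this observed. It comes with no error term. Bou-Rabee and Morfe raise the problem of finding one, as Cook and Calder \cite{CC} had done in the one-sided case.

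\subsection{Main results}
Throughout, $\chi_1,\dots,\chi_4$ are independent copies of $\chi$. Our first theorem proves Skiena's conjecture in a much more precise form.

\begin{theorem}\label{A}
{\bf (i)} In distribution and with all moments,
\[
\frac{M_n-\sqrt{2n}}{(n/2)^{1/6}}\longrightarrow\frac{\chi_1+\chi_2}{2}.
\]
Consequently
\[
\ex[M_n]=\sqrt{2n}+\bigl(2^{-1/6}\ex[\chi]+o(1)\bigr)n^{1/6},\qquad
\var(M_n)\sim2^{-4/3}\var(\chi)\,n^{1/3}.
\]
{\bf (ii)} Let $V_n\in[n]$ be any entry of the last list. Jointly with {\bf (i)}, in distribution,
\[
\frac{V_n-n/2}{(n/2)^{2/3}}\longrightarrow\frac{\chi_2-\chi_1}{2}.
\]
\end{theorem}

The two constants in {\bf (i)} are approximately $-1.578$ and $0.323$.

\begin{theorem}\label{B}
In distribution and with all moments,
\[
\frac{M_n'-\sqrt n}{(n/4)^{1/6}}\longrightarrow
\min\left\{\frac{\chi_1+\chi_2}{2},\,\frac{\chi_3+\chi_4}{2}\right\}.
\]
\end{theorem}

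We can also estimate the depth of every individual point. For $p=(x,y)$, put
\[
a(p)=\begin{cases}
x\cdot\min\{y,1-y\},&d=2,\\
\min\{x,1-x\}\cdot\min\{y,1-y\},&d=4.
\end{cases}
\]

\begin{theorem}\label{C} Let $d\in\{2,4\}$.
{\bf (i)} For all $\gamma>0$ and $r>0$, with probability $1-O(n^{-r})$,
\[
\max_{p\in X}\Bigl|\ell(p)-2\sqrt{n\,a(p)}\Bigr|\le n^{1/6+\gamma}.
\]
{\bf (ii)} If $p$ is chosen uniformly from $X$, then $\bigl(\ell(p)-2\sqrt{n\,a(p)}\bigr)/(n\,a(p))^{1/6}$ converges in distribution to $\chi$. So the exponent $1/6$ in {\bf (i)} is optimal.
\end{theorem}

\noindent{\bf Note.} Theorem \ref{C} answers the question about rates in \cite{BM} for the $\ell^1$ norm and uniform points in a square. We make no claim about other norms or domains.

\smallskip
The proofs divide the square into $d$ boxes, one for each direction of peeling, and compare the number of layers with the longest monotone chains in those boxes. The upper bound is easy. The lower bound fails for general permutations. For example, $1,2,\dots,k,2k,2k-1,\dots,k+1$ has monotone chains of length $k$ in both its lower and its upper half, yet it has at most two lists. The reason is that a point can be deep only if every other direction also supplies a deep point in the right position. We will prescribe these positions in advance by a {\em schedule} common to all boxes, and show that each box can keep to it on its own, at a cost of $o(n^{1/6})$ layers.

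Independent Tracy--Widom variables are known to appear in a similar way at shocks of the exclusion process; see Ferrari and Nejjar \cite{FN}, and Ferrari, Ghosal and Nejjar \cite{FGN}. As in those papers, we use the slow decorrelation argument of Corwin, Ferrari and P\'ech\'e \cite{CFP}.

\section{Depth and longest chains}
Fix $d\in\{2,4\}$, let $M=\max_p\ell(p)$, and set
\[
N=2\sqrt{n/d},\qquad\sigma=(n/d)^{1/6}=(N/2)^{1/3}.
\]
The letter $c$ always ranges over $C_d$. A point is deleted in the first round at whose start one of its $d$ quadrants is empty. Therefore
\begin{equation}\label{rec}
\ell(p)=1+\min_c\,\max\{\ell(q):q\in X\cap Q_c(p)\},\qquad(\max\emptyset:=0).
\end{equation}
For $d=4$ this is the dynamic programming principle of \cite{BM}.

A {\em $c$-chain} is a sequence $p_1,\dots,p_r$ of points of $X$ with $p_{j-1}\in Q_c(p_j)$ for $1<j\le r$. All our rectangles lie in the unit square and have sides parallel to the axes. For a rectangle $B$ of area $|B|$, let $L_c(B)$ be the length of the longest $c$-chain in $B$, and put
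\[
m(B)=2\sqrt{n|B|}.
\]
Let $B_c(z)$ be the closed rectangle whose opposite vertices are $z$ and the corner $c$ of the unit square. If $\ell(p)>1$, then by \eqref{rec} each $Q_c(p)$ contains a point of depth at least $\ell(p)-1$. Iterating, we get
\begin{equation}\label{upper}
\ell(p)\le L_c(B_c(z))\quad\text{whenever }p\in B_c(z).
\end{equation}

We need \eqref{BDJ} in the following form.

\begin{lemma}\label{regular}
{\bf (i)} Every moment of $|L_c(B)-m(B)|/(1+m(B))^{1/3}$ is bounded uniformly in $n$ and $B$.

{\bf (ii)} Let $B_1,\dots,B_r$ be disjoint rectangles, depending on $n$, with $n|B_i|\to\infty$. For any directions $c_i$, the variables $\bigl(L_{c_i}(B_i)-m(B_i)\bigr)/(n|B_i|)^{1/6}$ converge jointly to independent copies of $\chi$.

{\bf (iii)} Given $\eps>0$, let $\mathcal G$ be the event that
\[
|L_c(B)-m(B)|\le N^\eps(1+m(B))^{1/3}
\]
for all $c$ and all open or closed rectangles $B$. Then $\pr(\mathcal G)=1-O(n^{-r})$ for every $r$.
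\end{lemma}

\begin{proof}
The number $\nu$ of points in $B$ is binomial with mean $\lambda=n|B|$. Every moment of $\Delta:=|\sqrt\nu-\sqrt\lambda|$ is uniformly bounded. For $\lambda\le1$ this is clear, and for $\lambda>1$ it follows from $\Delta\le|\nu-\lambda|/\sqrt\lambda$. Given $\nu$, the variable $L_c(B)$ is distributed as $L_\nu$. Since
\[
|2\sqrt\nu-m(B)|=2\Delta,\qquad\nu^{1/6}\le(1+m(B))^{1/3}(1+\Delta)^{1/3},
\]
part {\bf (i)} follows from \eqref{BDJ}. So does part {\bf (ii)}, because the configurations in disjoint rectangles are independent given their sizes.

There are $O(n^4)$ closed rectangles with vertices in $n^{-1}\mathbb Z^2$. By {\bf (i)} and Markov's inequality, with probability $1-O(n^{-r})$ all of them satisfy the inequality in {\bf (iii)} with $N^\eps/4$ in place of $N^\eps$. Any rectangle $B$ lies between two such rectangles, the inner one possibly empty, whose areas are within $4/n$ of $|B|$. Their values of $m$ are within $4$ of $m(B)$. Hence
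\[
|L_c(B)-m(B)|\le4+\tfrac14N^\eps(5+m(B))^{1/3},
\]
which proves {\bf (iii)}.
\end{proof}

\section{Building the layers on schedule}
A {\em center} is a point $z\in(0,1)^2$ if $d=4$, and a point $z=(1,y)$ with $0<y<1$ if $d=2$. In both cases the $d$ {\em boxes} $B_c(z)$ tile the square. Let $z_*$ be the center for which they are congruent, so that $m(B_c(z_*))=N$.

Fix a center $z$. In the box $B_c(z)$ we use coordinates $(\xi,\zeta)\in[0,1]^2$, namely the horizontal and the vertical distance from the corner $c$, divided by the width and the height of the box respectively. In these coordinates a $c$-chain is a sequence of points that increases in both $\xi$ and $\zeta$. By a {\em chain of the box} we mean a $c$-chain in its interior.

A {\em schedule} is a continuous, strictly increasing function $\psi$ on $[0,1]$ with $\psi(0)\le0$. For an integer $k$ with $1\le k\le\psi(1)$, let $t_k=\psi^{-1}(k)$. For a point $p=(\xi,\zeta)$ of a box, let
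\[
\kappa(p)=\psi(\min\{\xi,\zeta\}).
\]
A chain $p_1,\dots,p_k$ of a box is {\em on schedule} if $\kappa(p_j)\ge j-1$ for all $j$. The next lemma is deterministic, and its hypothesis concerns one box at a time.

\begin{lemma}\label{schedule}
Let $K\le\psi(1)$ be a positive integer. Suppose that for each $k\le K$, each box has a chain of length $k$, on schedule, that ends at a point with $\xi<t_k$, and also one that ends at a point with $\zeta<t_k$. Then $M\ge K$. Moreover, every chain $p_1,\dots,p_r$ of a box satisfies
\begin{equation}\label{anychain}
\ell(p_r)\ge\min\Bigl\{r,\,K,\,\min_j\bigl(\kappa(p_j)+r-j\bigr)\Bigr\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal H_k$ be the statement that the interior of each box contains a point of depth at least $k$ with $\xi<t_k$, and a point of depth at least $k$ with $\zeta<t_k$. Let $1\le k\le K+1$, and assume $\mathcal H_1,\dots,\mathcal H_{k-1}$.

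Let $p\in X$ be an interior point of $B_c(z)$, and put $i=\min\{k-1,\lfloor\kappa(p)\rfloor\}$. We claim that if $i\ge1$, then $Q_{c'}(p)$ contains a point of depth at least $i$ for each $c'\in C_d\setminus\{c\}$. By symmetry we may take $c=\SW$. Both coordinates of $p$ are at least $t_i$. The box $B_{\NW}(z)$ lies above $B_{\SW}(z)$ and has the same coordinate $\xi$. So the point with $\xi<t_i$ that $\mathcal H_i$ provides there belongs to $Q_{\NW}(p)$. If $d=4$, then in the same way the point of $B_{\SE}(z)$ with $\zeta<t_i$ belongs to $Q_{\SE}(p)$, while all of $B_{\NE}(z)$ lies in $Q_{\NE}(p)$. This proves the claim.

By the claim and \eqref{rec}, along any chain $p_1,\dots,p_r$ of a box,
\[
\ell(p_j)\ge\min\bigl\{\ell(p_{j-1})+1,\,k,\,\lfloor\kappa(p_j)\rfloor+1\bigr\},\qquad(\ell(p_0):=0).
\]
Consequently
\begin{equation}\label{iterate}
\ell(p_r)\ge\min\Bigl\{r,\,k,\,\min_j\bigl(\lfloor\kappa(p_j)\rfloor+1+r-j\bigr)\Bigr\}.
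\end{equation}
For a chain of length $k$ on schedule, the right-hand side equals $k$. Thus $\mathcal H_k$ holds if $k\le K$. By induction $\mathcal H_1,\dots,\mathcal H_K$ all hold, and so $M\ge K$. Finally, \eqref{iterate} with $k=K+1$ implies \eqref{anychain}.
\end{proof}

To find chains on schedule, we need long chains that do not spend their points too early. We obtain them by the familiar device of passing through a geometric sequence of intermediate points.

\begin{lemma}\label{tail}
There is an absolute constant $C$ such that the following holds on $\mathcal G$. Let $R$ be an open rectangle in a box, with lower corner $P$ and upper corner $T$ in the coordinates of the box, and let $m=m(R)$. Then $R$ contains a chain of length at least $m-CN^\eps m^{1/3}$ with the following property. For each point $p$ of the chain there is $\rho\in(0,1]$ such that $p>T-\rho(T-P)$ in both coordinates, and $p$ has at least $0.8\rho m-CN^{3\eps/2}$ successors in the chain.
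\end{lemma}

\begin{proof}
Let $\rho_i=(0.9)^i$, and let $I\ge0$ be the least integer with $\rho_Im\le1$. For $0\le i<I$, let $R_i$ be the open rectangle with corners $T-\rho_i(T-P)$ and $T-\rho_{i+1}(T-P)$. Then $m(R_i)=(\rho_i-\rho_{i+1})m$ and $1+m(R_i)\le2\rho_im$. Concatenate longest chains of $R_0,\dots,R_{I-1}$. For $0\le i\le I$, the number of points contributed by the $R_j$ with $j\ge i$ is at least
\[
(\rho_i-\rho_I)m-N^\eps\sum_{j\ge i}(2\rho_jm)^{1/3}\ge\rho_im-C_1N^\eps(\rho_im)^{1/3},
\]
where we used $\rho_Im\le(\rho_im)^{1/3}$. The case $i=0$ gives the length. For $p\in R_i$ take $\rho=\rho_i$. The same bound for $i+1$ shows that $p$ has at least $0.9\rho m-C_1N^\eps(\rho m)^{1/3}$ successors. It remains to note that $\max_{x\ge0}\bigl(C_1N^\eps x^{1/3}-0.1x\bigr)=O(N^{3\eps/2})$.
\end{proof}

From now on, fix $\eps\in(0,1/100)$ and put
\[
\eta=N^{-2/3+7\eps},\qquad D=N^{1/3-\eps},\qquad\delta=N^{-1/6},\qquad H=N^{1/5}.
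\]
Then $D=o(\sigma)$, $\eta=o(\delta)$, $N\eta^2/\delta=o(1)$, and both $H$ and $N^\eps(\delta N)^{1/3}$ are $o(D)$. Since $\eta s+D\ge(\eta s)^{1/3}D^{2/3}=N^{5\eps/3}s^{1/3}$, we also have
\begin{equation}\label{small}
N^\eps(1+s)^{1/3}=o(\eta s+D),\quad\text{uniformly for }s\ge0.
\end{equation}

Let $F_c$ be the interior of $B_c(z_*)$, shrunk by the factor $1-\delta$ toward the corner $c$. These $d$ rectangles are disjoint and non-random, and $m(F_c)=(1-\delta)N$. Introduce
\[
Z_c=L_c(F_c)-m(F_c).
\]
On $\mathcal G$ we have $|Z_c|\le2N^{1/3+\eps}$.

Call a center $z$ {\em allowed} if $\|z-z_*\|_\infty\le N^{-2/3+2\eps}$. For such a center,
\[
\mu:=m(B_c(z))=N(1+o(\eta)),
\]
and in the coordinates of $B_c(z)$ we have $F_c=(0,\alpha)\times(0,\beta)$ with $\alpha,\beta=1-\delta+o(\eta)$. A rectangle with sides $b_1,b_2$ in these coordinates has $m=\mu\sqrt{b_1b_2}$.

Suppose that $T=(\tau_1,\tau_2)$ with $\tau_1,\tau_2=1-O(\eta)$, and let $R$ be the rectangle with corners $(\alpha,\beta)$ and $T$. Its sides $b_1,b_2$ are $\delta+O(\eta)$. Hence $\sqrt{b_1b_2}=(b_1+b_2)/2-O(\eta^2/\delta)$, and likewise $\sqrt{\alpha\beta}=(\alpha+\beta)/2-O(\eta^2)$. Adding these and using $(\tau_1+\tau_2)/2\ge\sqrt{\tau_1\tau_2}$, we obtain
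\begin{equation}\label{split}
m(R)\sim\delta N,\qquad m(F_c)+m(R)\ge\mu\sqrt{\tau_1\tau_2}-O(1).
\end{equation}

We can now prove the lower bound on which all three main theorems rest.

\begin{theorem}\label{lower}
Let $n$ be large enough. On $\mathcal G$, for every allowed center $z$,
\[
M\ge K:=\lfloor G-4D\rfloor,\quad\text{where}\quad G:=\min_c\bigl(m(B_c(z))+Z_c\bigr).
\]
More precisely, the hypothesis of Lemma \ref{schedule} holds for this $K$ and the schedule $\psi(t)=\Psi(N\sqrt t)$, where
\[
\Psi(s)=\max\Bigl\{(1-\eta)s-D,\ \ G-3D-\tfrac32(N-s)\Bigr\}.
\]
\end{theorem}

The first expression lags behind the typical chain length $s$ by enough to absorb all fluctuations. The second one recovers this lag shortly before the end.

\begin{proof}
All estimates below are uniform in $z$, $k$ and the configuration in $\mathcal G$. Note that $G=N+o(\eta N)$, so $\psi(0)<0$ and $\psi(1)>K$.

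Fix a box $B_c(z)$ and an integer $k$ with $1\le k\le K$. Write $t=t_k$ and $s=N\sqrt t$, so that $\Psi(s)=k$. We construct a chain that ends at a point with $\xi<t$. Exchanging the two coordinates gives the other chain. There are two cases.

\smallskip
{\em Early case:} $k=(1-\eta)s-D$. Then $s\ge D$.

{\em Late case:} $k=G-3D-\frac32(N-s)>(1-\eta)s-D$. This inequality implies $N-s\le3\eta N$.

\smallskip
In both cases $G-3D-\frac32(N-s)\le k\le G-4D$, and so $D\le s\le N-2D/3$.

\smallskip
{\bf (i)} {\em The construction.} Put
\[
t'=t\Bigl(1-\frac1{2s}\Bigr),\qquad h=\frac Hs,\qquad T=(t',1-h).
\]
The convex function $s/N+H/s$ is at most $1$ at both ends of $[D,N-2D/3]$. Since $t\le s/N$, it follows that $t\le1-h$. Also $N\sqrt{t'}\ge s-1/2$, and the slopes of $\Psi$ are at most $3/2$. Thus
\begin{equation}\label{end}
t'<t\le1-h,\qquad\psi(t')\ge k-1.
\end{equation}
Let $P=T/10$ in the early case, and $P=(\alpha,\beta)$ in the late case. Consider three open rectangles: $F$ with corners $(0,0)$ and $P$, then $R$ with corners $P$ and $T$, and finally
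\[
S=(t',t)\times(1-h,1).
\]
In the late case $F=F_c$, and both coordinates of $T$ are $1-O(\eta)$, so \eqref{split} applies.

Let $\Gamma$ consist of a longest chain in $F$, the chain in $R$ given by Lemma \ref{tail}, and a longest chain in $S$. Since $m(S)=(\mu/N)\sqrt{H/2}$, the last part has at least $\frac12N^{1/10}$ points. In particular, $\Gamma$ ends at a point with $\xi<t$. We will show that $|\Gamma|\ge k$ and that the last $k$ points of $\Gamma$ are on schedule.

\smallskip
{\bf (ii)} {\em The length of $\Gamma$.} In both cases,
\[
m(F)+m(R)\ge\mu\sqrt{t'(1-h)}-O(1)\ge\frac\mu N\,s-O(H).
\]
In the early case, the errors allowed by $\mathcal G$ and by Lemma \ref{tail} are $O(N^\eps s^{1/3})$. So, by \eqref{small},
\begin{equation}\label{lenA}
|\Gamma|\ge s-o(\eta s+D)\ge k+D/2.
\end{equation}
In the late case, $\mu s/N=\mu-(N-s)+o(1)$. The rectangle $F$ contributes exactly $m(F)+Z_c$ points, and the error in $R$ is $O(N^\eps(\delta N)^{1/3})=o(D)$. So
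\begin{equation}\label{lenB}
|\Gamma|\ge\mu+Z_c-(N-s)-o(D)\ge G-(N-s)-o(D)\ge k+2D.
\end{equation}

\smallskip
{\bf (iii)} {\em Points in $S$ and $R$.} A point $p$ with $e<k$ successors in $\Gamma$ has index $k-e$ among the last $k$ points. We must therefore check that
\begin{equation}\label{need}
\kappa(p)\ge k-1-e.
\end{equation}
For $p\in S$ this follows from \eqref{end}.

Let $p\in R$, and take $\rho$ from Lemma \ref{tail}. The successors of $p$ in $S$ outnumber the error term $CN^{3\eps/2}$ of that lemma, so
\[
e\ge0.8\,\rho\,m(R).
\]
In the early case, both coordinates of $p$ exceed $(1-0.9\rho)t'$. For $0\le x\le0.9$ we have $1-\sqrt{1-x}\le0.76x$. Using the first expression in $\Psi$, we get
\[
\kappa(p)\ge(1-\eta)N\sqrt{t'}-D-s\bigl(1-\sqrt{1-0.9\rho}\bigr)\ge k-1-0.76\,\rho\cdot0.9s.
\]
As $m(R)\sim0.9s$, this gives \eqref{need}.

In the late case, both coordinates of $p$ exceed $t'-(1+o(1))\rho\delta$, and $t'\to1$. On this range the slope of $\psi$ is at most $(\frac34+o(1))N$. By \eqref{end},
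\[
\kappa(p)\ge k-1-\bigl(\tfrac34+o(1)\bigr)\rho\,\delta N.
\]
As $m(R)\sim\delta N$, we again get \eqref{need}.

\smallskip
{\bf (iv)} {\em Points in $F$.} Let $p=(\xi,\zeta)\in F$ be the $i$-th point of $\Gamma$. Its index among the last $k$ points is $j=i-(|\Gamma|-k)$, and we may assume $j\ge1$. Put $v=N\sqrt{\min\{\xi,\zeta\}}$, so that $\kappa(p)\ge(1-\eta)v-D$. The first $i$ points of $\Gamma$ lie in $B_c(p)$, and
\[
m(B_c(p))=\frac\mu N\,v\sqrt{\max\{\xi,\zeta\}}.
\]

In the early case $\max\{\xi,\zeta\}\le1/10$, so $\mathcal G$ and \eqref{small} give $i\le v/3+D/10$. By \eqref{lenA}, $1\le j\le v/3-0.4D$. Hence $v>1.2D$, and
\[
\kappa(p)-j\ge(2/3-\eta)v-0.6D>0.
\]

In the late case $\max\{\xi,\zeta\}\le1-\delta/2$, so $m(B_c(p))\le(1-2\eta)v$. Now $\mathcal G$ and \eqref{small} give
\begin{equation}\label{insideF}
L_c(B_c(p))\le(1-\eta)v+D\le\kappa(p)+2D,\qquad(p\in F_c).
\end{equation}
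By \eqref{lenB}, $j\le i-2D\le\kappa(p)$. Thus the last $k$ points of $\Gamma$ are on schedule, and Lemma \ref{schedule} applies.
\end{proof}

\section{Limit laws for the number of layers}
We now optimize over the center. Let $W=\mathbb R^2$ if $d=4$, and $W=\{0\}\times\mathbb R$ if $d=2$. For $w=(u,v)\in W$, put $z(w)=z_*+(\sigma/N)w$. Expanding the areas, we find that, uniformly for bounded $w$,
\begin{equation}\label{linear}
m\bigl(B_c(z(w))\bigr)=N+\sigma\bigl(\lambda_c(w)+o(1)\bigr),
\end{equation}
where
\[
\lambda_{\SW}=u+v,\qquad\lambda_{\NE}=-u-v,\qquad\lambda_{\NW}=u-v,\qquad\lambda_{\SE}=v-u.
\]
Set $Y_c=Z_c/\sigma$ and $\|Y\|=\max_c|Y_c|$. By Lemma \ref{regular}, the $Y_c$ converge jointly to independent copies of $\chi$, and all their moments are bounded. Introduce
\[
\Phi=\max_{w\in W}\,\min_c\bigl(Y_c+\lambda_c(w)\bigr).
\]
For $d=2$ we have $\Phi=(Y_{\SW}+Y_{\NW})/2$. For $d=4$, the quantities $u+v$ and $u-v$ vary independently, so
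\[
\Phi=\min\left\{\frac{Y_{\SW}+Y_{\NE}}2,\,\frac{Y_{\NW}+Y_{\SE}}2\right\}.
\]
In both cases the maximum is attained at a point $w^*=(u^*,v^*)$ with $\|w^*\|_\infty\le\|Y\|$. Below, $o_P(1)$ denotes a term that tends to zero in probability.

\begin{proof}[Proof of Theorems \ref{A} and \ref{B}]
We first show that
\begin{equation}\label{goal}
(M-N)/\sigma=\Phi+o_P(1),
\end{equation}
which gives both limit distributions.

\smallskip
{\bf (a)} On $\mathcal G$ the center $z(w^*)$ is allowed. Theorem \ref{lower} holds for all allowed centers simultaneously, so we may apply it to this random one. Since $w^*$ is tight, \eqref{linear} and $D=o(\sigma)$ yield
\begin{equation}\label{geq}
(M-N)/\sigma\ge\Phi-o_P(1).
\end{equation}

{\bf (b)} Next we claim that, for each fixed $w$ and $c$,
\begin{equation}\label{slow}
L_c\bigl(B_c(z(w))\bigr)=N+\sigma\bigl(Y_c+\lambda_c(w)+o_P(1)\bigr).
\end{equation}
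The argument is that of \cite{CFP}. Write $B=B_c(z(w))$ and $Y'=(L_c(B)-m(B))/\sigma$. Follow a longest chain in $F_c$ by a longest chain in the rectangle between $F_c$ and $z(w)$. By \eqref{split} with $T=(1,1)$, on $\mathcal G$ this gives $L_c(B)\ge m(B)+Z_c-o(D)$. So the negative part of $Y'-Y_c$ tends to zero in probability, and also in mean, since all moments are bounded. On the other hand, Lemma \ref{regular} shows that $\ex[Y']$ and $\ex[Y_c]$ both tend to $\ex[\chi]$. Therefore $\ex|Y'-Y_c|\to0$, which proves \eqref{slow}.

\smallskip
{\bf (c)} Fix $\gamma>0$ and a large multiple $A$ of $\gamma$. Then \eqref{slow} holds simultaneously on the finite set
\[
\Lambda=\{w\in W\cap\gamma\mathbb Z^2:\|w\|_\infty\le A\}.
\]
Let $p=(x,y)$ be any point of depth $M$. Define $w=(u,v)$ by $z(w)=p$ if $d=4$, and by $z(w)=(1,y)$ if $d=2$. In both cases $p\in B_c(z(w))$ for all $c$.

Suppose that $\|w\|_\infty>A$. Then $p\in B_c(z(w'))$ for some $c$ and some $w'\in\Lambda$ with $\lambda_c(w')=-A$. For example, if $v<-A$, take $w'=(0,-A)$ and a lower box of $z(w')$ that contains $p$. By \eqref{upper} and \eqref{slow},
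\[
(M-N)/\sigma\le\|Y\|-A+o_P(1).
\]
But \eqref{geq} gives $(M-N)/\sigma\ge-\|Y\|-o_P(1)$. Since $\|Y\|$ is tight, the probability that $\|w\|_\infty>A$ tends to zero when first $n\to\infty$ and then $A\to\infty$.

Suppose now that $\|w\|_\infty\le A$. For each $c$, round the coordinates of $w$ in the direction that enlarges the box $B_c$. This gives $w_c\in\Lambda$ with $\|w_c-w\|_\infty\le\gamma$ and $p\in B_c(z(w_c))$. By \eqref{upper} and \eqref{slow},
\begin{equation}\label{leq}
\frac{M-N}\sigma\le\min_c\bigl(Y_c+\lambda_c(w)\bigr)+2\gamma+o_P(1)\le\Phi+2\gamma+o_P(1).
\end{equation}
As $\gamma$ is arbitrary, \eqref{goal} follows.

\smallskip
{\bf (d)} The boxes of $z_*$ cover the square. So \eqref{upper} and Theorem \ref{lower} give, on $\mathcal G$,
\[
N+\min_cZ_c-4D-1\le M\le\max_cL_c(B_c(z_*)).
\]
Off $\mathcal G$ we use $M\le n$. By Lemma \ref{regular}, every moment of $|M-N|/\sigma$ is bounded. Hence the convergence in distribution holds with all moments. This proves Theorem \ref{B} and part {\bf (i)} of Theorem \ref{A}.

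\smallskip
{\bf (e)} Finally, let $d=2$. Then $v^*=(Y_{\NW}-Y_{\SW})/2$, and
\[
\min_c\bigl(Y_c+\lambda_c(w)\bigr)=\Phi-|v-v^*|.
\]
Comparing \eqref{geq} with the first inequality in \eqref{leq}, we get $v=v^*+o_P(1)$. The entry of the permutation that corresponds to $p$ is the number of points of $X$ with ordinate at most $y$. By the Dvoretzky--Kiefer--Wolfowitz inequality, with probability tending to one this number is within $n^{3/5}$ of $ny$ for all $y$. Since
\[
ny=n/2+(n\sigma/N)v=n/2+(n/2)^{2/3}v,
\]
part {\bf (ii)} of Theorem \ref{A} follows.
\end{proof}

\section{Closer look at the individual layers}
So far we have used only the first conclusion of Lemma \ref{schedule}. The second one controls the depth of every point.

\begin{proof}[Proof of Theorem \ref{C}]
We work on $\mathcal G$, with the center $z_*$ and the schedule of Theorem \ref{lower}. Almost surely, each $p\in X$ is interior to a box $B_c(z_*)$, and for this $c$ we have $|B_c(p)|=a(p)$. Let $p_1,\dots,p_r=p$ be a longest chain in $B_c(p)$. By \eqref{upper} and the definition of $\mathcal G$,
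\begin{equation}\label{r}
\ell(p)\le r,\qquad\bigl|r-2\sqrt{n\,a(p)}\bigr|\le2N^{1/3+\eps}.
\end{equation}

{\bf (i)} If $p_j=(\xi,\zeta)$, then
\[
j\le N\sqrt{\xi\zeta}+2N^{1/3+\eps}\le N\sqrt{\min\{\xi,\zeta\}}+2N^{1/3+\eps}\le\kappa(p_j)+2\eta N.
\]
Also $r\le N+2N^{1/3+\eps}\le K+2\eta N$. So \eqref{anychain} gives $\ell(p)\ge r-2\eta N$. Together with \eqref{r}, this shows that
\[
\bigl|\ell(p)-2\sqrt{n\,a(p)}\bigr|\le3N^{1/3+7\eps}.
\]
Since $N$ is of order $\sqrt n$ and $\eps$ can be arbitrarily small, part {\bf (i)} follows.

\smallskip
{\bf (ii)} A uniformly chosen $p\in X$ lies in one of the $F_c$ with probability $(1-\delta)^2\to1$. In that event $j\le\kappa(p_j)+2D$ by \eqref{insideF}, and $r\le L_c(F_c)\le K$. Now \eqref{anychain} gives
\[
r-2D\le\ell(p)\le r.
\]
Given $p$, the number $r-1$ is the length of the longest chain formed by $n-1$ independent uniform points inside a rectangle of area $a(p)$. Since $D=o(n^{1/6})$, the assertion follows from Lemma \ref{regular} {\bf (ii)} by dominated convergence.
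\end{proof}

\noindent{\bf Remarks.} {\bf (i)} In the coordinates of the boxes of $z_*$ we have $2\sqrt{n\,a(p)}=N\sqrt{\xi\zeta}$. So Theorem \ref{C} also describes how the entries are shared among the lists. For $0<x\le1$, the fraction of entries on the first $x\sqrt{2n}$ lists converges in probability to the area of $\{\xi\zeta\le x^2\}$, which is $x^2(1-2\log x)$. The same holds for the first $x\sqrt n$ orthogonal convex layers.

{\bf (ii)} Up to symmetry, there are three other choices of directions. One direction gives $L_n$ layers. Two opposite directions give $\lceil L_n/2\rceil$ layers, since each round shortens the longest chain by two. We have not treated three directions. There the best center need not be confined to a window of size $n^{-1/3}$, and we expect a limit law of a different form.

\end{document}
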